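\documentclass{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{problem}{Best constant problem}

\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The lemma on the logarithmic derivative]{The best constant in the lemma on the logarithmic derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Let $f$ be a meromorphic function with $f(0)=1$. We prove that the Gol'dberg--Grinshtein form of Nevanlinna's lemma on the logarithmic derivative,
	\[m\Big(r,\frac{f'}{f}\Big) \leq \log^+\left(\frac{T(\rho,f)}{r}\,\frac{\rho}{\rho-r}\right)+C, \qquad 0<r<\rho,\]
	holds with $C=2/e$ and with no smaller constant. We also find, for every ratio $\rho/r$, the optimal bounds for the proximity function of $f'/f$ and for its integral means of order $0\leq p<1$.
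\end{abstract}

\maketitle

\section{Introduction}
Our subject is the additive constant in Nevanlinna's \emph{lemma on the logarithmic derivative}. The correct main term in this lemma was found in 1976 by Gol'dberg and Grinshtein \cite{GG76}. Sharp forms with exceptional sets, for the lemma and for the second main theorem, were later given by Miles \cite{Miles92} and Hinkkanen \cite{Hinkkanen92}. The constant of \cite{GG76} has since been lowered twice \cite{BK01,KK04}, but its optimal value has remained unknown.

We first fix notation. Let $\sigma$ be normalized arc length measure on the unit circle $\T$. For a function $f$ meromorphic in the disc $|z|<R\leq\infty$ and for $0<r<R$, the \emph{proximity function} is
\[m(r,f) \coloneqq \int_\T \log^+|f(r\zeta)|\,d\sigma(\zeta).\]
The \emph{characteristic} is $T(r,f)\coloneqq m(r,f)+N(r,f)$, where $N(r,f)$ is the usual integrated counting function of the poles. If $f(0)\neq\infty$, then $N(r,f)$ is the sum of $\log^+(r/|w|)$ over the poles $w$, repeated according to multiplicity. The theorem of Gol'dberg and Grinshtein says that there is an absolute constant $C$ such that
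\begin{equation} \label{eq:GG}
	m\Big(r,\frac{f'}{f}\Big) \leq \log^+\left(\frac{T(\rho,f)}{r}\,\frac{\rho}{\rho-r}\right)+C
\end{equation}
whenever $f(0)=1$ and $0<r<\rho<R$. They obtained $C=5.8501$. Benbourenane and Korhonen \cite{BK01} reduced this to $5.3078$. The smallest value of which we are aware is $4.8517$, due to Kondratyuk and Kshanovskyy \cite{KK04}.

\begin{problem}
	Find the least $C$ for which \eqref{eq:GG} holds.
\end{problem}

Our first result solves this problem.

\begin{theorem} \label{thm:constant}
	The inequality \eqref{eq:GG} holds with $C=2/e=0.7357\ldots$ It fails for every smaller constant, even for rational functions.
\end{theorem}

We will deduce Theorem~\ref{thm:constant} from estimates that are optimal for each fixed ratio of the radii. When $f(0)\neq0,\infty$, we put
\[L(r,\rho,f) \coloneqq \frac{T(\rho,f)+T(\rho,1/f)}{r\log(\rho/r)}.\]
By Jensen's formula, the numerator equals $2T(\rho,f)$ if $f(0)=1$. We write
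\[M_p(r,g) \coloneqq \left(\int_\T |g(r\zeta)|^p\,d\sigma(\zeta)\right)^{\frac1p}\]
for $p>0$, and $M_0(r,g)$ for the geometric mean, which is the limit as $p\to0^+$. The means of $1/(1-z)$ on the unit circle are
\[K_p \coloneqq \left(\frac{\Gamma(1-p)}{\Gamma(1-p/2)^2}\right)^{\frac1p} \quad \text{for } 0<p<1 \qquad \text{and} \qquad K_0\coloneqq1.\]

\begin{theorem} \label{thm:upper}
	Let $f$ be meromorphic in $|z|<R$ with $f(0)\neq0,\infty$. If $0<r<\rho<R$ and $L=L(r,\rho,f)$, then
	\begin{equation} \label{eq:prox}
		m\Big(r,\frac{f'}{f}\Big) \leq \begin{cases} L/e, & L\leq e; \\ \log L, & L\geq e, \end{cases}
	\end{equation}
	and
	\begin{equation} \label{eq:means}
		M_p\Big(r,\frac{f'}{f}\Big) \leq K_p L, \qquad 0\leq p<1.
	\end{equation}
\end{theorem}

\begin{theorem} \label{thm:sharp}
	Fix $s>1$ and $L>0$. Consider all rational functions $f$ with $f(0)=1$ and all radii $r$ such that $L(r,sr,f)=L$. In both \eqref{eq:prox} and \eqref{eq:means}, the supremum of the left-hand side over these pairs equals the right-hand side.
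\end{theorem}

The bound \eqref{eq:prox} is the one that Jensen's inequality would give if we knew that $M_1(r,f'/f)\leq L$. However, this mean is infinite as soon as $f$ has a zero or a pole on the circle $|z|=r$.

Ngoan and Ostrovskii \cite{NO65} proved that $m(r,f'/f)\leq(\lambda-1+o(1))\log r$ for meromorphic functions of finite order $\lambda>1$ in the plane. For functions of finite type, we can now identify the next term.

\begin{corollary} \label{cor:order}
	Fix $\lambda>1$ and $\tau>0$. If $f\not\equiv0$ is meromorphic in $\mathbb{C}$ and $T(r,f)\leq(\tau+o(1))r^\lambda$ as $r\to\infty$, then
	\[\limsup_{r\to\infty}\left(m\Big(r,\frac{f'}{f}\Big)-(\lambda-1)\log r\right) \leq \log(2e\lambda\tau).\]
	For every $\lambda$ and $\tau$, there is such a function for which equality holds.
\end{corollary}

Letting instead $\rho\to\infty$ in \eqref{eq:means}, we get an inequality for rational functions with no restriction on the location of the zeros and poles.

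\begin{corollary} \label{cor:rational}
	If $f$ is a rational function of degree $n\geq1$ and $0\leq p<1$, then $M_p(1,f'/f)\leq 2nK_p$. Equality holds for $f(z)=(1+z^n)/(1-z^n)$.
\end{corollary}

The case in which all zeros and poles lie on $\T$ is contained in Davis's sharp form of Kolmogorov's inequality for conjugate functions \cite{Davis76}. For $p=0$, the corollary reads $M_0(1,f')\leq 2nM_0(1,f)$. This may be compared with Mahler's inequality \cite{Mahler61}, which has the factor $n$ for polynomials.

\subsection*{Organization} Section~\ref{sec:balayage} recalls the earlier approach to \eqref{eq:GG} and represents $f'/f$ in terms of two real densities on the circle $|z|=r$. In Section~\ref{sec:upper}, we prove an inequality for geometric means and use it to obtain Theorem~\ref{thm:upper} and Corollary~\ref{cor:rational}. The examples are constructed in Section~\ref{sec:examples}, where we prove Theorem~\ref{thm:sharp}, Theorem~\ref{thm:constant}, and Corollary~\ref{cor:order}.

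\section{Earlier estimates and balayage} \label{sec:balayage}
If $F(z)=f(rz)$, then
\begin{equation} \label{eq:scaling}
	\frac{F'(\zeta)}{F(\zeta)} = r\,\frac{f'(r\zeta)}{f(r\zeta)} \qquad \text{and} \qquad L(1,\rho/r,F)=rL(r,\rho,f).
\end{equation}
We therefore work with $r=1$ and a fixed $\rho>1$ in this section.

Let $f$ be meromorphic in a neighborhood of $|z|\leq\rho$ with $f(0)\neq0,\infty$, and set $\varphi(\zeta)\coloneqq\log|f(\rho\zeta)|$ for $\zeta$ in $\T$. Let $w$ run through the zeros and poles of $f$ in $|z|<\rho$, repeated according to multiplicity, with $\varepsilon_w=1$ for a zero and $\varepsilon_w=-1$ for a pole. Then
\begin{equation} \label{eq:budget}
	T(\rho,f)+T(\rho,1/f) = \|\varphi\|_1 + \sum_w \log\frac{\rho}{|w|}.
\end{equation}
Here and below, norms, convolutions, and Fourier coefficients on $\T$ are taken with respect to $\sigma$. Differentiation of the Poisson--Jensen formula gives
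\begin{equation} \label{eq:PJ}
	\frac{zf'(z)}{f(z)} = \sum_{n=1}^\infty 2n\rho^{-n}\widehat{\varphi}(n)z^n + \sum_w \varepsilon_w\left(\frac{z}{z-w}+\frac{\overline{w}z}{\rho^2-\overline{w}z}\right), \qquad |z|<\rho.
\end{equation}

This formula is the classical starting point. Kolokol'nikov \cite{Kolokolnikov74} proved a version of \eqref{eq:GG} with the square of $\rho/(\rho-r)$, and the exponent was reduced to $1$ in \cite{GG76}. In the usual proof of \eqref{eq:GG}, for which see \cite[Chapter~3]{CY01}, the right-hand side of \eqref{eq:PJ} is split into several parts. Their means of order $p<1$ are estimated separately, and Jensen's inequality then yields a bound for $m(r,f'/f)$. Each of these steps enlarges the constant.

We will instead treat all the terms in \eqref{eq:PJ} together, after sweeping them onto $\T$ by the classical process of balayage. For a smooth real function $\mu$ on $\T$, we define
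\[A\mu(\zeta) \coloneqq -\sum_{n=1}^\infty (1-\rho^{-2n})\widehat{\mu}(n)\zeta^n\]
and
\begin{equation} \label{eq:B}
	B\mu(\zeta) \coloneqq A\mu(\zeta)+\mu(\zeta) = \sum_{n=-\infty}^0 \widehat{\mu}(n)\zeta^n + \sum_{n=1}^\infty \rho^{-2n}\widehat{\mu}(n)\zeta^n.
\end{equation}
If the second sum in \eqref{eq:PJ} is replaced by an integral over $\T$ against $\mu\,d\sigma$, then $A\mu$ and $B\mu$ are its limits on $\T$ from the inside and from the outside.

\begin{lemma} \label{lem:balayage}
	Let $f$ be as above, and suppose that it has no zeros or poles on $\T$. There are smooth real functions $\mu_1$ and $\mu_2$ on $\T$ such that
	\[\frac{\zeta f'(\zeta)}{f(\zeta)} = B\mu_1(\zeta)+A\mu_2(\zeta) \qquad \text{and} \qquad \|\mu_1\|_1+\|\mu_2\|_1 \leq L(1,\rho,f).\]
\end{lemma}

\begin{proof}
	Let $k_w(z)$ denote the expression in parentheses in \eqref{eq:PJ}. If $|w|<1$, then
	\[k_w(\zeta) = \sum_{n=0}^\infty w^n\zeta^{-n} + \sum_{n=1}^\infty \rho^{-2n}\overline{w}^n\zeta^n = BP_w(\zeta),\]
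	where $P_w(\zeta)\coloneqq(1-|w|^2)/|\zeta-w|^2$ is the Poisson kernel. Note that
	\[\|P_w\|_1=1\leq\frac{\log(\rho/|w|)}{\log\rho}.\]

	For $1<t<\rho$, we introduce the kernels
	\[\omega_t(\zeta) \coloneqq \sum_{n\in\mathbb{Z}} \frac{\sinh(n\log(\rho/t))}{\sinh(n\log\rho)}\,\zeta^n \qquad \text{and} \qquad \kappa(\zeta) \coloneqq \sum_{n\in\mathbb{Z}} \frac{n}{\sinh(n\log\rho)}\,\zeta^n,\]
	whose constant terms are understood to be $\log(\rho/t)/\log\rho$ and $1/\log\rho$. The coefficients are even in $n$ and decay exponentially, so both kernels are real and smooth. If $Q\geq0$ is a trigonometric polynomial, then $t\zeta\mapsto(\omega_t\ast Q)(\zeta)$ is harmonic in $1<|z|<\rho$, with boundary values $Q$ on the inner circle and $0$ on the outer circle. Hence $\omega_t\ast Q\geq0$. Dividing by $\log(\rho/t)$ and letting $t\to\rho$, we find that $\kappa\ast Q\geq0$ as well. Both kernels are therefore nonnegative, and so
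	\[\|\omega_t\|_1 = \frac{\log(\rho/t)}{\log\rho} \qquad \text{and} \qquad \|\kappa\|_1=\frac{1}{\log\rho}.\]

	If $w=t\xi$ with $1<t<\rho$ and $\xi$ in $\T$, then
	\[k_w(\zeta) = -\sum_{n=1}^\infty \big(t^{-n}-\rho^{-2n}t^n\big)\overline{\xi}^{\,n}\zeta^n = A\Omega_w(\zeta),\]
	where $\Omega_w(\zeta)\coloneqq\omega_t(\overline{\xi}\zeta)$. Since $(1-\rho^{-2n})\widehat{\kappa}(n)=2n\rho^{-n}$, the first sum in \eqref{eq:PJ} equals $-A(\kappa\ast\varphi)$ on $\T$. The representation thus holds with
	\[\mu_1 \coloneqq \sum_{|w|<1}\varepsilon_wP_w \qquad \text{and} \qquad \mu_2 \coloneqq \sum_{1<|w|<\rho}\varepsilon_w\Omega_w-\kappa\ast\varphi.\]
	The norm estimate follows from the triangle inequality and \eqref{eq:budget}.
\end{proof}

\section{On outer functions in an annulus and the upper bounds} \label{sec:upper}
Brevig, Llinares, and Seip \cite[Theorem~1]{BLS24} proved that the geometric mean of the Riesz projection of an integrable function $\psi$ is at most $\|\psi\|_1$. Their technique is to pair $\psi$ with the inner factor of its projection. We use this technique in the next lemma, with two changes. The factorization takes place in the annulus $1<|z|<\rho^2$, which produces a cross term that has no definite sign. We also allow the outer factor to have a larger modulus than the function being factored, which will give access to other means than the geometric one.

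\begin{lemma} \label{lem:key}
	Let $\mu$ be a smooth real function on $\T$, and set $a\coloneqq A\mu$ and $b\coloneqq B\mu$. If $h$ is a positive continuous function on $\T$ such that $h\geq|b|$, then
	\begin{equation} \label{eq:key}
		\exp\left(\int_\T\log h\,d\sigma\right) \leq \int_\T \frac{|h^2-a\overline{b}|}{h}\,d\sigma.
	\end{equation}
\end{lemma}

\begin{proof}
	By uniform approximation from above, we may assume that $\log h$ is a real trigonometric polynomial $\sum_n c_n\zeta^n$. The function
	\[\Phi(z) \coloneqq \exp\left(\sum_n \frac{2c_n}{1+\rho^{2n}}\,z^n\right)\]
	is analytic and has no zeros in $\mathbb{C}\setminus\{0\}$. Since $c_{-n}=\overline{c_n}$, we have
	\[|\Phi(\zeta)|=h(\zeta) \qquad \text{and} \qquad \Phi(\rho^2\zeta)=\overline{\Phi(\zeta)}\]
	for $\zeta$ in $\T$. On the circle $|z|=\rho$, the exponent is the real function $\sum_n c_n\zeta^n/\cosh(n\log\rho)$. We may therefore write $\Phi(\rho\zeta)=v(\zeta)^2$ with $v>0$, and then
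	\begin{equation} \label{eq:v}
		\int_\T\log v^2\,d\sigma = \int_\T\log h\,d\sigma \qquad \text{and} \qquad \int_\T v^2\,d\sigma=\int_\T\Phi\,d\sigma.
	\end{equation}
	The second identity is Cauchy's theorem.

	The series \eqref{eq:B} extends $b$ to a function that is analytic in $1<|z|<\rho^2$ and continuous in the closed annulus. Since $\mu$ is real, the extension satisfies $b(\rho^2\zeta)=\overline{b(\zeta)}$, and
	\begin{equation} \label{eq:bmiddle}
		b(\rho\zeta)=\sum_{n\in\mathbb{Z}}\rho^{-|n|}\widehat{\mu}(n)\zeta^n
	\end{equation}
	is real. Put $I\coloneqq b/\Phi$. The assumption $h\geq|b|$ shows that $|I|\leq1$ on both boundary circles, and hence throughout the annulus. Thus $u(\zeta)\coloneqq I(\rho\zeta)$ takes its values in $[-1,1]$, and $b(\rho\zeta)=u(\zeta)v(\zeta)^2$.

	We will compute the pairing of $a$ with $I$ in terms of the form
	\begin{align*}
		\mathcal{E}(\alpha,\beta) &\coloneqq \sum_{n\in\mathbb{Z}}\big(1-\rho^{-2|n|}\big)\widehat{\alpha}(n)\overline{\widehat{\beta}(n)} \\
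		&= \frac12\int_\T\int_\T \big(\alpha(\zeta)-\alpha(\xi)\big)\big(\beta(\zeta)-\beta(\xi)\big)P_{\rho^{-2}}(\zeta\overline{\xi})\,d\sigma(\zeta)\,d\sigma(\xi),
	\end{align*}
	defined for real continuous functions $\alpha$ and $\beta$ on $\T$. The $n$th Laurent coefficient of $I$ is $\rho^{-n}\widehat{u}(n)$, while \eqref{eq:bmiddle} gives $\widehat{\mu}(n)=\rho^n\widehat{uv^2}(n)$ for $n\geq1$. By Parseval's formula,
	\begin{equation} \label{eq:cross}
		-\re\int_\T a\overline{I}\,d\sigma = \re\sum_{n=1}^\infty(1-\rho^{-2n})\,\widehat{uv^2}(n)\,\overline{\widehat{u}(n)} = \frac12\mathcal{E}(uv^2,u).
	\end{equation}
	To bound this from below, we use the identity
	\[(u_1v_1^2-u_2v_2^2)(u_1-u_2) = (u_1v_1-u_2v_2)^2-u_1u_2(v_1-v_2)^2,\]
	which is familiar from ground state representations of nonlocal forms (see e.g. \cite{FS08}). If $|u_1|\leq1$ and $|u_2|\leq1$, then its right-hand side is at least $-(v_1-v_2)^2$. Using first the integral formula for $\mathcal{E}$ and then the series, we get
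	\begin{equation} \label{eq:energy}
		\mathcal{E}(uv^2,u) \geq -\mathcal{E}(v,v) \geq -\sum_{n\neq0}|\widehat{v}(n)|^2 = \left(\int_\T v\,d\sigma\right)^2-\int_\T v^2\,d\sigma.
	\end{equation}
	It follows from \eqref{eq:v}, \eqref{eq:cross}, \eqref{eq:energy}, and Jensen's inequality that
	\[\re\int_\T(\Phi-a\overline{I})\,d\sigma \geq \frac12\int_\T v^2\,d\sigma+\frac12\left(\int_\T v\,d\sigma\right)^2 \geq \exp\left(\int_\T\log h\,d\sigma\right).\]
	This implies \eqref{eq:key}, because $\Phi-a\overline{I}=(h^2-a\overline{b})/\overline{\Phi}$ and $|\Phi|=h$ on $\T$.
\end{proof}

It remains to choose $h$. For $t\geq0$, we set $S(t)\coloneqq\sqrt{\max(1-4t^2,0)}$ and
\[H(t) \coloneqq \begin{cases} (1+S(t))/2, & t\leq1/2; \\ t, & t\geq1/2. \end{cases}\]
The function $H$ is continuous, $H(t)\geq\max(t,1/2)$, and
\begin{equation} \label{eq:HS}
	\frac{H(t)^2-t^2}{H(t)}=S(t).
\end{equation}
Our estimates will be expressed in terms of
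\begin{equation} \label{eq:Lambda}
	\Lambda(t) \coloneqq 1+\log H(t)-S(t) = \int_0^t\big(1-S(y)\big)\,\frac{dy}{y}
\end{equation}
and
\begin{equation} \label{eq:Theta}
	\Theta(t) \coloneqq \int_0^t\min(y,1)\,\frac{dy}{y} = \begin{cases} t, & t\leq1; \\ 1+\log t, & t\geq1. \end{cases}
\end{equation}
The equality in \eqref{eq:Lambda} is checked by differentiation. It shows that $\Lambda$ is nonnegative and increasing and that $\Lambda(t)=O(t^2)$ as $t\to0^+$. Since $t\Lambda'(t)\leq1$ for all $t>0$ and $\Lambda(t)=1+\log t$ for $t\geq1/2$, we also have
\begin{equation} \label{eq:logplus}
	\log^+ t\leq\Lambda(t/e), \qquad t\geq0.
\end{equation}
Both parts of Theorem~\ref{thm:upper} come from the following comparison of $f'/f$ with the function $1/(1-z)$.

\begin{theorem} \label{thm:comparison}
	Under the assumptions of Theorem~\ref{thm:upper}, we have
	\begin{equation} \label{eq:comparison}
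		\int_\T\Lambda\left(x\left|\frac{f'(r\zeta)}{f(r\zeta)}\right|\right)d\sigma(\zeta) \leq \Theta(xL) = \int_\T\Lambda\left(\frac{xL}{|1-\zeta|}\right)d\sigma(\zeta)
	\end{equation}
	for every $x>0$.
\end{theorem}

\begin{proof}
	We start with the inequality. Since $L(r,\rho,f)$ is continuous in $r$ and $\Lambda\geq0$, Fatou's lemma allows us to assume that $f$ has no zeros or poles on $|z|=r$. Since $x$ is arbitrary, \eqref{eq:scaling} allows us to assume also that $r=1$.

	Set $g(\zeta)\coloneqq x\zeta f'(\zeta)/f(\zeta)$. Take $\mu_1$ and $\mu_2$ from Lemma~\ref{lem:balayage}, and put $\mu\coloneqq x(\mu_1+\mu_2)$, $a\coloneqq A\mu$, and $b\coloneqq B\mu$. Then $g-a=x\mu_1$ and $b-g=x\mu_2$. The function $\ell\coloneqq|g-a|+|g-b|$ therefore satisfies
	\begin{equation} \label{eq:ell}
		\int_\T\ell\,d\sigma\leq xL.
	\end{equation}
	We claim that $G\coloneqq\max(|g|,|b|)$ obeys the pointwise estimate
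	\begin{equation} \label{eq:pointwise}
		|G^2-a\overline{b}|\leq G\ell.
	\end{equation}
	Where $G=|b|$, the left-hand side is $|b||b-a|$, and \eqref{eq:pointwise} is the triangle inequality. Where $G=|g|$, it follows from the identity
	\[|g|^2-a\overline{b} = g\,\overline{(g-b)}+(g-a)\overline{b}.\]

	Now take $h\coloneqq H(G)$. This function is positive and continuous, and $h\geq G\geq|b|$. By \eqref{eq:HS} and \eqref{eq:pointwise},
	\[\frac{|h^2-a\overline{b}|}{h} \leq \frac{h^2-G^2}{h}+\frac{G\ell}{h} \leq S(G)+\ell.\]
	With $D\coloneqq\int_\T S(G)\,d\sigma\geq0$, we infer from Lemma~\ref{lem:key} and \eqref{eq:ell} that
	\[\int_\T\log h\,d\sigma\leq\log(D+xL).\]
	The definition of $\Lambda$ now gives
	\[\int_\T\Lambda(|g|)\,d\sigma \leq \int_\T\Lambda(G)\,d\sigma \leq 1+\log(D+xL)-D.\]
	The right-hand side is at most $xL$, because $1+\log y\leq y$. If $xL\geq1$, then it is decreasing in $D$ and hence at most $1+\log(xL)$. This proves the inequality in \eqref{eq:comparison}.

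	In view of the integral formulas \eqref{eq:Lambda} and \eqref{eq:Theta} and Tonelli's theorem, the equality in \eqref{eq:comparison} will follow once we know that
	\begin{equation} \label{eq:Sint}
		\int_\T S\left(\frac{y}{|1-\zeta|}\right)d\sigma(\zeta) = 1-\min(y,1)
	\end{equation}
	for $y>0$. Both sides vanish if $y\geq1$. If $0<y<1$, then we write $|1-\zeta|=2\sin\theta$ and substitute $\cos\theta=\sqrt{1-y^2}\,\sin\psi$. The left-hand side of \eqref{eq:Sint} becomes
	\[\frac2\pi\int_{\arcsin y}^{\pi/2}\sqrt{1-\frac{y^2}{\sin^2\theta}}\,d\theta = \frac2\pi\int_0^{\pi/2}\left(1-\frac{y^2}{\cos^2\psi+y^2\sin^2\psi}\right)d\psi = 1-y. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
	Taking $x=1/e$ in \eqref{eq:comparison} and using \eqref{eq:logplus}, we get $m(r,f'/f)\leq\Theta(L/e)$, which is \eqref{eq:prox}. If $0<p<1$, then
	\[\int_0^\infty\Lambda(xt)\,\frac{dx}{x^{1+p}} = \gamma_p t^p, \qquad t\geq0,\]
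	where $0<\gamma_p<\infty$ because $\Lambda$ is quadratic at the origin and logarithmic at infinity. We integrate \eqref{eq:comparison} against $x^{-1-p}\,dx$ and divide by $\gamma_p$ to obtain
	\[M_p\Big(r,\frac{f'}{f}\Big)^p \leq \int_\T\frac{L^p}{|1-\zeta|^p}\,d\sigma(\zeta) = K_p^pL^p.\]
	The case $p=0$ of \eqref{eq:means} follows on letting $p\to0^+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
	It is enough to prove the inequality for $0<p<1$. We have $T(\rho,f)+T(\rho,1/f)=2n\log\rho+O(1)$ as $\rho\to\infty$. If $f(0)\neq0,\infty$, then $L(1,\rho,f)\to2n$, and we use \eqref{eq:means}. Otherwise we apply this case to $f(z+\delta)$ and let $\delta\to0$, using Fatou's lemma. For $f(z)=(1+z^n)/(1-z^n)$, we have $|f'/f|=2n/|1-\zeta^{2n}|$ on $\T$, which gives equality.
\end{proof}

\section{Extremal sequences and functions of finite order} \label{sec:examples}
The function that gives equality in Corollary~\ref{cor:rational} has zeros and poles that alternate at equal distances along the circle. Such functions will show that \eqref{eq:means} is sharp, and that \eqref{eq:prox} is sharp for $L\geq e$. When $L<e$, we concentrate the zeros and poles on an arc of measure $L/e$.

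\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
	Let $J$ be a finite Blaschke product of degree $n$ with $J(0)=0$. For $k=1,2,\ldots$, we set
	\[F_k \coloneqq \frac{1+J^k}{1-J^k}.\]
	Then $F_k(0)=1$, and $F_k$ has $nk$ poles, all of them on $\T$. On $|z|=s$, we have $|J|\geq s$ and hence $|F_k|\leq(s+1)/(s-1)$. It follows that $T(s,F_k)=nk\log s+O(1)$ as $k\to\infty$. We define
	\[r_k \coloneqq \frac{2T(s,F_k)}{L\log s} = (1+o(1))\frac{2nk}{L} \qquad \text{and} \qquad f_k(z)\coloneqq F_k(z/r_k),\]
	so that $L(r_k,sr_k,f_k)=L$. With $W\coloneqq|J'|/n$, we find that
	\begin{equation} \label{eq:example}
		\left|\frac{f_k'(r_k\zeta)}{f_k(r_k\zeta)}\right| = \frac{2k|J'(\zeta)|}{r_k|1-J(\zeta)^{2k}|} = (1+o(1))\frac{LW(\zeta)}{|1-J(\zeta)^{2k}|}
	\end{equation}
	on $\T$, where the factor $1+o(1)$ does not depend on $\zeta$.

	If $J(z)=z$, then $W=1$, and \eqref{eq:example} shows that $M_p(r_k,f_k'/f_k)\to K_pL$ for $0\leq p<1$. Thus \eqref{eq:means} is sharp. Since $m(r,g)\geq\log M_0(r,g)$, so is \eqref{eq:prox} when $L\geq e$.

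	Suppose next that $L<e$, and let $E$ be an arc of $\T$ with $\sigma(E)=L/e$. The powers of $J$ are orthonormal in $L^2(\sigma)$, because $J(0)=0$. Expanding the logarithm and using the inequalities of Cauchy--Schwarz and Bessel, we see that
	\[\left|\int_E\log|1-J^{2k}|\,d\sigma\right| \leq \sum_{j=1}^\infty\frac1j\left|\int_EJ^{2kj}\,d\sigma\right| \leq \frac{\pi}{\sqrt6}\Bigg(\sum_{j=2k}^\infty\left|\int_EJ^j\,d\sigma\right|^2\Bigg)^{\frac12} \to 0\]
	as $k\to\infty$. Hence \eqref{eq:example} implies that
	\begin{equation} \label{eq:liminf}
		\liminf_{k\to\infty} m\Big(r_k,\frac{f_k'}{f_k}\Big) \geq \int_E\log(LW)\,d\sigma.
	\end{equation}
	The function $W$ is the average of the Poisson kernels at the zeros of $J$. Fix $0<t<1$, put one zero at the origin, and space the other $n-1$ zeros evenly along the arc $tE$. As $n\to\infty$, the function $LW$ converges uniformly to the positive function $e\,(P_t\ast\mathbf{1}_E)$. The right-hand side of \eqref{eq:liminf} therefore converges to
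	\[\frac{L}{e}+\int_E\log(P_t\ast\mathbf{1}_E)\,d\sigma.\]
	Every point of $E$ is an endpoint of a subarc of $E$ of measure $\sigma(E)/2$. Since the Poisson kernel is symmetric and decreasing, it follows that $\sigma(E)/2\leq P_t\ast\mathbf{1}_E\leq1$ on $E$. By bounded convergence, the last integral tends to $0$ as $t\to1^-$. The supremum in \eqref{eq:prox} is thus $L/e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
	Let $X$ denote the argument of $\log^+$ in \eqref{eq:GG}, and put $s=\rho/r$. Since $f(0)=1$, we have
	\begin{equation} \label{eq:XL}
		X = \frac{s\log s}{s-1}\cdot\frac{L(r,\rho,f)}{2} \geq \frac{L(r,\rho,f)}{2}.
	\end{equation}
	The function $\Theta$ is increasing and $t\Theta'(t)\leq1$, so \eqref{eq:prox} gives
	\[m\Big(r,\frac{f'}{f}\Big) \leq \Theta\Big(\frac{2X}{e}\Big) \leq \log^+X+\Theta\Big(\frac2e\Big) = \log^+X+\frac2e.\]
	Conversely, suppose that \eqref{eq:GG} holds for all rational functions with $f(0)=1$. Theorem~\ref{thm:sharp} with $L=2$ and the equality in \eqref{eq:XL} show that
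	\[\frac2e\leq\log\frac{s\log s}{s-1}+C\]
	for every $s>1$. Letting $s\to1^+$, we get $C\geq2/e$.
\end{proof}

To obtain an example of finite order, we multiply together the functions from Corollary~\ref{cor:rational}, placed on a sparse sequence of circles.

\begin{proof}[Proof of Corollary~\ref{cor:order}]
	Multiplication of $f$ by an integer power of $z$ changes $T(r,f)$ by $O(\log r)$. It changes $m(r,f'/f)$ by $O(1/r)$, because $\log^+$ is a Lipschitz function. We may therefore assume that $f(0)\neq0,\infty$. With $\rho=e^{1/\lambda}r$, we have
	\[L(r,\rho,f)\leq(2e\lambda\tau+o(1))\,r^{\lambda-1},\]
	and the upper bound follows from \eqref{eq:prox}.

	For the example, set $r_j\coloneqq j!$ and $n_j\coloneqq\lceil e\lambda\tau r_j^\lambda\rceil$, and define
	\[f\coloneqq\prod_{j=1}^\infty F_j, \qquad \text{where} \qquad F_j\coloneqq\frac{1+w_j}{1-w_j} \qquad \text{and} \qquad w_j(z)\coloneqq\Big(\frac{z}{r_j}\Big)^{n_j}.\]
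	The product defines a meromorphic function in $\mathbb{C}$. By Jensen's formula, $T(r,F_j)$ is the mean of $\log\max(|1+w_j|,|1-w_j|)$ over $|z|=r$. Hence
	\[T(r,F_j) \leq \log\big(1+(r/r_j)^{n_j}\big) \leq n_j\log^+(r/r_j)+\min(1,r/r_j).\]
	If $r_k\leq r<r_{k+1}$ and $r$ is large, then summation over $j$ yields
	\[T(r,f) \leq \tau r^\lambda\sum_{j=1}^k\chi(r_j/r)+O\big((\log r)^2\big), \qquad \text{where} \quad \chi(y)\coloneqq e\lambda y^\lambda\log\frac1y.\]
	For $0<y\leq1$, we have $\chi(y)\leq1$ and $\chi(y)=O(y)$. We use the first estimate for $j=k$ and the second for $j<k$. Since $\sum_{j<k}r_j/r_k\to0$, we conclude that $T(r,f)\leq(\tau+o(1))r^\lambda$.

	Finally, $zF_j'/F_j=2n_jw_j/(1-w_j^2)$. If $|z|=r_k$ and $j\neq k$, then either $|w_j|$ or $1/|w_j|$ is at most $2^{-n_j}$, and so $|zF_j'/F_j|\leq3n_j2^{-n_j}$. These bounds are summable in $j$. Thus $f'/f=F_k'/F_k+O(1/r_k)$ on $|z|=r_k$, and
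	\[m\Big(r_k,\frac{f'}{f}\Big) \geq \log M_0\Big(r_k,\frac{F_k'}{F_k}\Big)-o(1) = \log\frac{2n_k}{r_k}-o(1).\]
	This completes the proof, because $2n_k/r_k\geq2e\lambda\tau r_k^{\lambda-1}$.
\end{proof}

In all our examples, half of the quantity \eqref{eq:budget} comes asymptotically from poles on the circle $|z|=r$. An analytic function with $f(0)=1$ must spend this half on $m(\rho,f)$ instead. We do not know the best constant in \eqref{eq:GG} for this smaller class, nor whether it is strictly less than $2/e$.

\end{document}
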